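\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Radial reduction for fractional Sobolev inequalities]{Radial reduction for fractional Sobolev inequalities with arbitrary interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Gagliardo-type energies with kernel $|x-y|^{-n-\alpha}$ and a completely arbitrary non-negative interaction between the values of the function. For $0<\alpha\leq n-2$ we show that the infimum under one integral constraint can always be computed on radial functions, even when rearrangement increases the energy. This covers all $0<\alpha<2$ if $n\geq 4$, and we show that the principle fails in dimensions two and three. The proof rests on an exact formula that writes the energy of any function as an average of energies of radial functions.
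\end{abstract}

\maketitle

\section{Introduction}

For $0<\sigma<\min\{1,n/2\}$ and an open set $\Omega\subset\R^n$ let
$$
I_{n,\sigma,\Omega}[u] := \iint_{\Omega\times\Omega} \frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y \,,
\qquad
S_{n,\sigma}(\Omega) := \inf_{0\not\equiv u\in C^1_c(\Omega)} \frac{I_{n,\sigma,\Omega}[u]}{\|u\|_{\frac{2n}{n-2\sigma}}^2} \,.
$$
The constant $S_{n,\sigma}(\R^n)$ was computed by Lieb \cite{Lieb}. His proof, like most work on sharp constants, starts with a reduction to radial functions. The subject of this paper is the question of when such a reduction is possible.

We ask it for a general class of energies. Let $Y$ be a measurable space, let $W:Y\times Y\to[0,\infty]$ be measurable and let $\alpha>0$. For a function $u:\R^n\to Y$, always assumed to be Borel measurable, we put
$$
E_W[u] := \iint_{\R^n\times\R^n} \frac{W(u(x),u(y))}{|x-y|^{n+\alpha}}\,\ud x\,\ud y \,.
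$$

Two methods are commonly used. Symmetric decreasing rearrangement applies when $Y=[0,\infty)$ and $-W$ is supermodular \cite{AlLi,BuHa}, and this condition cannot be dropped from the underlying Riesz inequality \cite{Ha}. The other method is reflection in a bisecting hyperplane, due to Lopes \cite{Lo}. For \emph{local} functionals it requires almost no structure: Mari\c s \cite{Ma} showed that $C^1$ minimizers under one integral constraint are radial in great generality. For non-local functionals, however, reflection changes the interaction across the hyperplane, and one needs a special positivity property of this term, as in \cite{LoMa,FrLi1}.

Natural energies fall outside of both methods. For $u\geq 0$, the form $I_{n,\sigma,\{u>0\}}[u]$ equals $E_W[u]$ with
\begin{equation}\label{eq:regional}
W(a,b) = (a-b)^2\,\chi_{\{a>0,\,b>0\}} \,,\qquad \alpha=2\sigma \,,
\end{equation}
and Li and Wang \cite{LiWa} showed that rearrangement can increase $I_{n,\sigma,\Omega}$. For the threshold interaction $W(a,b)=\chi_{\{|a-b|>\delta\}}$, which appears in Nguyen's Sobolev inequality \cite{Ng}, the same was recently shown by Q.~Li \cite{Li}, in answer to a question from \cite{NgSq}. For vector-valued functions there is no rearrangement to begin with.

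Our main result is that, in high enough dimensions, no hypothesis on $W$ is needed at all.

\begin{theorem}\label{main}
Let $n\geq 3$ and
$$
0<\alpha\leq n-2 \,.
$$
Let $W:Y\times Y\to[0,\infty]$ and $F,G:Y\to[0,\infty]$ be measurable, and let $u:\R^n\to Y$ satisfy
$$
E_W[u]+\int_{\R^n} F(u)\,\ud x<\infty \,,\qquad 0<\int_{\R^n} G(u)\,\ud x<\infty \,.
$$
Then for every $\epsilon>0$ there is a continuous curve $\gamma:[0,\infty)\to\R^n$ such that the radial function $v(x)=u(\gamma(|x|))$ satisfies
\begin{equation}\label{eq:main}
\begin{split}
\int_{\R^n} G(v)\,\ud x & = \int_{\R^n} G(u)\,\ud x \,,\\
E_W[v]+\int_{\R^n} F(v)\,\ud x & \leq E_W[u]+\int_{\R^n} F(u)\,\ud x+\epsilon \,.
\end{split}
\end{equation}
\end{theorem}

Thus the infimum of $E_W[u]+\int F(u)$ with $\int G(u)$ prescribed is the same as the infimum over radial functions, and any minimizer among radial functions is a global minimizer. We assume no convexity, monotonicity, symmetry or continuity of $W$, $F$ and $G$. We also do not assume that a minimizer exists, so critical problems are included. Note that $v$ is in general not equimeasurable with $u$. This is why the theorem is consistent with the counterexamples in \cite{LiWa,Li}.

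The second theorem shows that a restriction on the dimension is unavoidable.

\begin{theorem}\label{counter}
Let $n=2$ and $1<\alpha<2$, or let $n=3$ and $12/7\leq\alpha<2$. Then there are $Y,W,F,G,u$ as in Theorem \ref{main} and an $\epsilon>0$ such that no radial function $v:\R^n\to Y$ satisfies \eqref{eq:main}.
\end{theorem}

Hence, among dimensions $n\geq 2$, the radial reduction holds for all interactions and all $0<\alpha<2$ if and only if $n\geq 4$. This is in contrast to the local theory in \cite{Ma}, which has no critical dimension. We do not know the exact threshold in $\alpha$ for a given $n$. For $n=3$ it lies between $1$ and $12/7$.

Behind Theorem \ref{main} there is an integral-geometric identity, which we state separately. Let $\Sph$ be the unit sphere in $\R^n$ and $\ud\theta$ its normalized surface measure. For $r\neq s$ put
$$
\overline K(r,s) := \int_{\Sph} \frac{\ud\theta}{|r\theta-se_1|^{n+\alpha}} \,,
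\qquad
\pi(x,y) := \frac{|x-y|^{-n-\alpha}}{\overline K(|x|,|y|)} \,.
$$

\begin{theorem}\label{curve}
Let $n\geq 3$ and $0<\alpha\leq n-2$. There is a random continuous curve $\Theta:(0,\infty)\to\Sph$ such that, for all $r\neq s$, the pair $(\Theta(r),\Theta(s))$ has the law $\pi(r\theta,s\theta')\,\ud\theta\,\ud\theta'$. Consequently, for all $u$, $W$ and $F$ the radial functions $u_\Theta(x):=u(|x|\Theta(|x|))$ satisfy
\begin{equation}\label{eq:average}
\E\, E_W[u_\Theta] = E_W[u] \,,
\qquad
\E \int_{\R^n} F(u_\Theta)\,\ud x = \int_{\R^n} F(u)\,\ud x \,.
\end{equation}
\end{theorem}

Here and below $\E$ denotes expectation. The law of the curve depends only on $n$ and $\alpha$.

\medskip

We now turn to applications, and first list three families of sharp constants to which Theorem \ref{main} applies.

\begin{corollary}\label{examples}
Let $n\geq 3$ and let $F,G:\R^N\to[0,\infty]$ be Borel functions. Let $\mathcal E[u]$ be one of the following functionals of $u:\R^n\to\R^N$:
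\begin{align*}
\text{\rm (a)}\quad & \iint \frac{\|u(x)-u(y)\|^p}{|x-y|^{n+\sigma p}}\,\ud x\,\ud y \,, && 0<\sigma p\leq n-2 \,,\\
\text{\rm (b)}\quad & \iint_{\{\|u(x)-u(y)\|>\delta\}} \frac{\delta^p}{|x-y|^{n+p}}\,\ud x\,\ud y \,, && 0<p\leq n-2\,,\ \delta>0 \,,\\
\text{\rm (c)}\quad & \int \left( \int \frac{\|u(x)-u(y)\|^\ell}{|x-y|^{n+\sigma\ell}}\,\ud y\right)^{p/\ell}\ud x \,, && 0<p<\ell\,,\ 0<\sigma\ell\leq n-2 \,,
\end{align*}
where $\|\cdot\|$ is any norm on $\R^N$. Then the infimum of $\mathcal E[u]+\int F(u)$ over all $u$ with $\int G(u)=1$ does not change if $u$ is required to be radial.
\end{corollary}

Case (a) concerns fractional $p$-Laplace systems with arbitrary coupling. Case (b) says that the best constant in Nguyen's inequality is determined by radial functions. Case (c) concerns Triebel--Lizorkin seminorms, among them the square function of Strichartz \cite{St} for $\ell=2$.

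Next, we return to the Sobolev inequality on domains. Frank, Jin and Xiong \cite{FJX} discovered that $S_{n,\sigma}(\Omega)$ depends on $\Omega$. For $\sigma>1/2$ the number $\underline S_{n,\sigma}:=\inf_\Omega S_{n,\sigma}(\Omega)$ is positive \cite{DyFr}, and they asked for its value. Jin, Kriventsov and Xiong \cite{JKX} studied the related Faber--Krahn problem and proved existence for a relaxed version of it. Let $S^{(q)}_{n,\sigma}(\Omega)$ be defined like $S_{n,\sigma}(\Omega)$, with the $L^q$ norm in the denominator. The special case \eqref{eq:regional} of Theorem \ref{main} yields the following.

\begin{corollary}\label{domains}
Let $n\geq 4$ and $1/2<\sigma<1$. Then $\underline S_{n,\sigma}=S_{n,\sigma}(B_1)$, where $B_1$ is the unit ball. Moreover, if $2\leq q<2n/(n-2\sigma)$, if $\Omega$ is an open set and if $B$ is a ball with $|B|=|\Omega|$, then $S^{(q)}_{n,\sigma}(\Omega)\geq S^{(q)}_{n,\sigma}(B)$.
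\end{corollary}

We do not classify the optimal sets, and we leave these two problems open for $n=2,3$. By Theorem \ref{counter}, a solution in those dimensions for all $\sigma$ cannot come from a principle that is valid for every interaction.

\medskip

Here is an outline of the proofs. We construct a stochastic flow $\Phi_t$ which maps each sphere centered at the origin to itself. It is driven by conformal vector fields and by rotations with linear coefficients. The two families can be mixed in such a way that $|x-y|^{-n-\alpha}\,\ud x\,\ud y$ is invariant under the motion of pairs of points, and this is where we need $\alpha\leq n-2$. The mean of $E_W[u\circ\Phi_t]$ is then constant in $t$, whatever $W$ is. The curve in Theorem \ref{curve} is the long-time limit of the image of a ray.

Theorem \ref{curve} alone does not give Theorem \ref{main}, since $\int G(u_\Theta)$ has the right value only on average. It would have the right value almost surely if $G(u)$ were radial. We therefore minimize a penalized energy over all reparametrizations $u\circ T$, with a penalty that the flow strictly decreases unless $G(u\circ T)$ is radial. For a suitable choice of origin, the flow does not affect the constraint to first order in $t$. It follows that $G(u\circ T)$ becomes radial in the weak sense along a minimizing sequence, and this turns out to be enough.

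Several ingredients have classical ancestors. Averaging a second variation over conformal fields on a sphere goes back to Lawson and Simons \cite{LaSi} and Xin \cite{Xi}. The use of a center of mass condition is in the spirit of Hersch \cite{He} and Frank and Lieb \cite{FrLi2}. Isotropic flows on a single sphere were studied by Baxendale \cite{Ba} and Raimond \cite{Ra}. Finally, Theorem \ref{main} can be viewed as a non-local counterpart of the localization method \cite{GrMi,LoSi,Kl} and of its stochastic version \cite{El}, with curves in place of needles.


\section{A flow that preserves the energy}\label{sec:flow}

In this section we construct the flow and prove Theorem \ref{curve}. Throughout Sections \ref{sec:flow} and \ref{sec:constraint} we assume $n\geq 3$ and $0<\alpha\leq n-2$, and we put
$$
\lambda := \frac{n+\alpha}{2} \,,\qquad \tau := \frac{\lambda-1}{n-2} \,.
$$
The assumption on $\alpha$ guarantees that $0<\tau\leq 1$.

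\subsection{Construction of the flow}

Consider the vector fields
$$
X_i(\theta) = e_i-\theta_i\theta \,,\qquad R_{ij}(\theta)=\theta_ie_j-\theta_je_i
$$
on $\Sph$, and let $(V_a)$ be the finite family consisting of
$$
\sqrt\tau\,X_i \quad (1\leq i\leq n)
\qquad\text{and}\qquad
\sqrt{1-\tau}\;\theta_kR_{ij} \quad (1\leq k\leq n,\ 1\leq i<j\leq n) \,.
$$
The Laplace--Beltrami operator on $\Sph$ is $\Delta=\sum_iX_i^2=\sum_{i<j}R_{ij}^2$. Since $\sum_k\theta_k^2=1$ and $\sum_k\theta_kR_{ij}\theta_k=0$, we also have $\sum_k(\theta_kR_{ij})^2=R_{ij}^2$. Therefore $\sum_aV_a^2=\Delta$.

Let $B^a$ be independent Brownian motions and let $\Phi_t(x)$ solve the Stratonovich equation
$$
\ud\Phi_t(x) = \sqrt2\,\sum_a V_a\!\left(\frac{\Phi_t(x)}{|\Phi_t(x)|}\right)\circ\ud B^a_t \,,\qquad \Phi_0(x)=x\neq 0 \,.
$$
The fields are tangent to the spheres centered at the origin, so $|\Phi_t(x)|=|x|$. An equation with smooth, compactly supported coefficients has a solution that is almost surely continuous in $(t,x)$ \cite[Ch.~4]{Ku}. After multiplying the fields by radial cut-off functions, this applies on every closed spherical shell. Setting $\Phi_t(0)=0$, we obtain random continuous maps $\Phi_t:\R^n\to\R^n$. An orthogonal transformation of $\R^n$ acts on the family $(V_a)$ by an orthogonal matrix, so the law of the flow is invariant under conjugation by $O(n)$.

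The direction of $\Phi_t(r\theta)$ is a diffusion on $\Sph$ with generator $r^{-2}\Delta$. Hence, for Borel functions $f\geq 0$,
\begin{equation}\label{eq:onepoint}
\E\int_\Sph f(\Phi_t(r\theta))\,\ud\theta = \int_\Sph f(r\theta)\,\ud\theta \,.
\end{equation}

We now fix $r\neq s$ in $(0,\infty)$ and write
$$
x=r\theta\,,\qquad y=s\theta'\,,\qquad c=\theta\cdot\theta'\,,\qquad D=|x-y|^2=r^2+s^2-2rsc \,.
$$
The directions of $\Phi_t(x)$ and $\Phi_t(y)$ form a diffusion on $\Sph\times\Sph$. We denote its semigroup by $P_t$. Its generator is
$$
\cL = \sum_a\left(r^{-1}V_a+s^{-1}V_a'\right)^2 ,
$$
where $V_a'$ acts on $\theta'$. We call a function on $\Sph\times\Sph$ \emph{invariant} if it depends only on $c$. Such a function is also regarded as a function of $\theta$ for fixed $\theta'$, and $\nabla$, $\dv$ and $\Delta$ refer to $\theta$.

\begin{lemma}\label{generator}
For smooth invariant $f$ one has
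$$
\cL f = (rs)^{-2}D^{\lambda}\dv\left(D^{1-\lambda}\nabla f\right).
$$
\end{lemma}

\begin{proof}
We have $\Delta f=(1-c^2)f''-(n-1)cf'$, where primes on $f$ denote derivatives in $c$. From $X_ic=\theta_i'-c\theta_i$ and $X_i'c=\theta_i-c\theta_i'$ we get
$$
\sum_i (X_ic)(X_i'c)=-c(1-c^2) \,,\qquad \sum_iX_iX_i'c=n-2+c^2 \,,
$$
and therefore
$$
\sum_iX_iX_i'f = -c\Delta f+(n-2)(1-c^2)f' \,.
$$
Since $R_{ij}'f=-R_{ij}f$, we also have
$$
\sum_k\sum_{i<j}\theta_k\theta_k'R_{ij}R_{ij}'f=-c\Delta f \,.
$$
Using $\tau(n-2)=\lambda-1$ and $\nabla D\cdot\nabla f=-2rs(1-c^2)f'$, we find
\begin{align*}
\cL f & = \left(\frac1{r^2}+\frac1{s^2}-\frac{2c}{rs}\right)\Delta f+\frac{2(\lambda-1)}{rs}(1-c^2)f' \\
& = (rs)^{-2}\left(D\Delta f-(\lambda-1)\nabla D\cdot\nabla f\right),
\end{align*}
as claimed.
\end{proof}

Since $D\geq(r-s)^2>0$, the operator in the lemma is uniformly elliptic on $\Sph$ with smooth coefficients. Its adjoint is
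\begin{equation}\label{eq:adjoint}
\cL^*k = (rs)^{-2}\dv\left(D^{1-\lambda}\nabla(D^\lambda k)\right),
\end{equation}
and the semigroup $e^{t\cL^*}$ preserves positivity.

\begin{proposition}\label{flow}
For smooth invariant $k$ and bounded Borel $f$ on $\Sph\times\Sph$,
\begin{equation}\label{eq:duality}
\iint k\,P_tf\,\ud\theta\,\ud\theta' = \iint \left(e^{t\cL^*}k\right) f\,\ud\theta\,\ud\theta' \,.
\end{equation}
Moreover, for all $u$, $W$, $F$ and $t\geq 0$,
\begin{equation}\label{eq:preserved}
\E\,E_W[u\circ\Phi_t]=E_W[u] \,,\qquad \E\int_{\R^n}F(u\circ\Phi_t)\,\ud x=\int_{\R^n}F(u)\,\ud x \,.
\end{equation}
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:duality} are integrals of $f$ against finite signed measures, so we may assume that $f$ is smooth. Since $P_t$ commutes with the simultaneous action of $O(n)$ on $\theta$ and $\theta'$, neither side changes if we average $f$ over this action. For invariant $f$, It\^o's formula shows that $P_tf$ is the solution of the parabolic equation $\partial_tw=\cL w$ with initial value $f$. This gives \eqref{eq:duality}.

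By \eqref{eq:adjoint}, the function $k=D^{-\lambda}=|x-y|^{-n-\alpha}$ satisfies $\cL^*k=0$. We apply \eqref{eq:duality} with this $k$ to truncations of $f=W(u(x),u(y))$, use monotone convergence, and integrate over $r\neq s$. This proves the first identity in \eqref{eq:preserved}. The second one follows from \eqref{eq:onepoint}.
\end{proof}

\subsection{Proof of Theorem \ref{curve}}

Let $\theta_0$ be uniformly distributed on $\Sph$ and let $t_j$ be uniformly distributed on $[0,j]$, independently of each other and of the flow. Put
$$
\Theta_j(r) := r^{-1}\Phi_{t_j}(r\theta_0) \,.
$$
The law of $\Theta_j$ is $O(n)$-invariant, so the law of $(\Theta_j(r),\Theta_j(s))$ is determined by that of the scalar product.

Fix $r\neq s$ and let $g$ be a polynomial in $c$ with $\int gD^{-\lambda}\,\ud\theta=0$. By Lemma \ref{generator} and the Fredholm alternative, there is a smooth invariant $f$ with $\cL f=g$. Therefore
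$$
\left|\E\, g(\Theta_j(r)\cdot\Theta_j(s))\right| = \left|\frac1j\int_0^j (P_t\cL f)(e_1,e_1)\,\ud t\right| \leq \frac{2\|f\|_\infty}{j}\to 0 \,.
$$
It follows that the law of $(\Theta_j(r),\Theta_j(s))$ converges to $\pi(r\theta,s\theta')\,\ud\theta\,\ud\theta'$.

A countable product of copies of $\Sph$ is compact and metrizable. Hence, along a subsequence, the processes $\Theta_j$ restricted to rational $r$ converge in law. The limit $\Theta$ has the required two-point laws at rational radii. To extend it, we note that
\begin{equation}\label{eq:polar}
|r\theta-s\theta'|^2=4rs\,(\delta^2+z^2) \,,\qquad \delta=\frac{|r-s|}{2\sqrt{rs}} \,,\qquad z=\frac{|\theta-\theta'|}{2} \,,
\end{equation}
and that under $\ud\theta\,\ud\theta'$ the density of $z\in[0,1]$ is proportional to $z^{n-2}(1-z^2)^{(n-3)/2}$. For $1<b<1+\alpha$ and $\delta\leq 1$ this gives
$$
\E|\Theta(r)-\Theta(s)|^b \leq C\,\frac{\int_0^\infty z^{b+n-2}(\delta^2+z^2)^{-\lambda}\,\ud z}{\int_0^{\delta/2}z^{n-2}(\delta^2+z^2)^{-\lambda}\,\ud z} = C'\delta^b \,.
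$$
By Kolmogorov's continuity criterion, $\Theta$ extends to a continuous curve on $(0,\infty)$. By continuity, the formula for the two-point laws holds for all $r\neq s$.

Finally, integrating first over the angles, we obtain
\begin{align*}
\E\,E_W[u_\Theta] & = \iint \overline K(|x|,|y|)\ \E\,W(u_\Theta(x),u_\Theta(y))\,\ud x\,\ud y \\
& = \iint\overline K(|x|,|y|)\,\pi(x,y)\,W(u(x),u(y))\,\ud x\,\ud y=E_W[u] \,.
\end{align*}
The second identity in \eqref{eq:average} holds because each $\Theta(r)$ is uniformly distributed. \qed


\section{Restoring the constraint}\label{sec:constraint}

\subsection{Reduction to a short-time expansion}

This section contains the proof of Theorem \ref{main}. For $\beta\in\{0,1\}$ and $\mu\geq 0$ we put
$$
Q_\beta(\mu) := \iint_{\R^n\times\R^n} |x-y|^\beta\mu(x)\mu(y)\,\ud x\,\ud y \,.
$$
Thus $Q_0$ is the square of the mass, and $Q_1$ will serve as the penalty. The main point is to understand how these two quantities change under the flow.

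\begin{proposition}\label{expansion}
For $\beta\in\{0,1\}$ there are quadratic forms $B_\beta(\mu)=\iint b_\beta(x,y)\mu(x)\mu(y)\,\ud x\,\ud y$ with
\begin{equation}\label{eq:kernelbound}
|b_\beta(x,y)|\leq C\left(1+|x|^{-1}\right)\left(1+|y|^{-1}\right)
\end{equation}
such that the following holds for every Borel function $0\leq\mu\leq 1$ with $\int(1+|x|)\mu\,\ud x<\infty$.
\begin{enumerate}
\item For $0<t\leq 1$, with $C$ depending only on $n$ and $\alpha$,
$$
\left|\E\,Q_\beta(\mu\circ\Phi_t)-Q_\beta(\mu)-tB_\beta(\mu)\right|\leq C\,(1+\|\mu\|_1)^2\,t^{3/2} \,.
$$
\item Assume that
\begin{equation}\label{eq:center}
\int_{\R^n}\frac{x}{|x|^2}\,\mu(x)\,\ud x=0 \,.
\end{equation}
Then $B_0(\mu)=0$ and $B_1(\mu)\leq 0$. If $B_1(\mu)=0$, then $\mu$ agrees almost everywhere with a radial function.
\end{enumerate}
\end{proposition}

We postpone the proof to the next subsection and first deduce the theorem.

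\begin{proof}[Proof of Theorem \ref{main}]
Replacing $W$, $F$ and $G$ by their compositions with $u$, we may assume that $Y=\R^n$ and $u=\id$. For a continuous map $T:\R^n\to\R^n$ we write
$$
A[T]:=E_W[T]+\int F(T)\,\ud x \,,\qquad m[T]:=\int G(T)\,\ud x \,,
$$
and we abbreviate $A_0=A[\id]$ and $m_0=m[\id]$.

In Steps 1--3 we assume that $G\leq 1$ and that $G$ has compact support. We show that for every $0<\epsilon<m_0/2$ there is a continuous radial map $v$ with
\begin{equation}\label{eq:approx}
A[v]\leq A_0+3\epsilon \,,\qquad |m[v]-m_0|\leq 2\epsilon \,.
\end{equation}

\emph{Step 1. The penalized problem.}
Choose $\delta>0$ with $\delta Q_1(G)\leq\epsilon$, put $\Lambda=(A_0+2\epsilon)/\epsilon^2$, and consider
$$
J[T]:=A[T]+\delta\,Q_1(G\circ T)+\Lambda\,(m[T]-m_0)^2
$$
on the set of all continuous maps $T$. Let $(T_k)$ be a minimizing sequence. Since $J[\id]\leq A_0+\epsilon$, we may assume that $J[T_k]\leq A_0+2\epsilon$. Put $\mu_k=G\circ T_k$. Then
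$$
0\leq\mu_k\leq 1\,,\qquad \left|\|\mu_k\|_1-m_0\right|\leq\epsilon\,,\qquad \sup_kQ_1(\mu_k)<\infty \,.
$$
In particular, there are points $z_k$ with $\int|x-z_k|\mu_k\,\ud x\leq Q_1(\mu_k)/\|\mu_k\|_1$. Since $J$ is translation invariant, we may assume that
\begin{equation}\label{eq:tight}
\sup_k\int|x|\,\mu_k\,\ud x<\infty \,.
\end{equation}
After passing to a subsequence, $\mu_k\to\mu$ weak-$*$ in $L^\infty$. By \eqref{eq:tight} the limit has a finite first moment, and its mass $m=\lim\|\mu_k\|_1$ satisfies $|m-m_0|\leq\epsilon$.

The function $z\mapsto\int\log|x-z|\,\mu(x)\,\ud x$ is $C^1$ and tends to infinity as $|z|\to\infty$, so it has a minimum point. After one more translation, the same for all $k$, this point is the origin. Then $\mu$ satisfies \eqref{eq:center}.

\emph{Step 2. The limit $\mu$ is radial.}
The maps $T_k\circ\Phi_t$ are continuous and hence admissible. By \eqref{eq:preserved}, the flow does not change the expectations of $A$ and of the mass. Therefore the first part of Proposition \ref{expansion} gives
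$$
\inf J\leq\E\,J[T_k\circ\Phi_t]\leq J[T_k]+t\left(\delta B_1(\mu_k)+\Lambda B_0(\mu_k)\right)+Ct^{3/2}
$$
with $C$ independent of $k$ and $t$. We have $\mu_k\otimes\mu_k\to\mu\otimes\mu$ weak-$*$ in $L^\infty(\R^{2n})$. Together with \eqref{eq:kernelbound} and \eqref{eq:tight}, this implies $B_\beta(\mu_k)\to B_\beta(\mu)$. We let $k\to\infty$, divide by $t$ and let $t\to 0$. This yields
$$
\delta B_1(\mu)+\Lambda B_0(\mu)\geq 0 \,.
$$
By the second part of Proposition \ref{expansion} we may therefore choose $\mu$ to be radial.

\emph{Step 3. Choice of the curve.}
Let $\Theta$ be the curve from Theorem \ref{curve} and put $v_k=(T_k)_\Theta$. This is a continuous radial map. We claim that
\begin{equation}\label{eq:massconv}
\E\left|m[v_k]-m\right|\to 0 \,.
\end{equation}
Since $\mu$ is radial, $m[v_k]-m=\int(\mu_k-\mu)_\Theta\,\ud x$. Fix $R$ and let $h_k=(\mu_k-\mu)\chi_{\{|x|<R\}}$. Then
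$$
\E\left(\int(h_k)_\Theta\,\ud x\right)^2=\iint\pi(x,y)h_k(x)h_k(y)\,\ud x\,\ud y\to 0 \,,
$$
because $\pi$ is integrable over $\{|x|<R,\,|y|<R\}$ and $h_k\otimes h_k\to 0$ weak-$*$. On the other hand, by \eqref{eq:tight},
$$
\E\int_{|x|\geq R}\left|(\mu_k-\mu)_\Theta\right|\ud x\leq\int_{|x|\geq R}(\mu_k+\mu)\,\ud x\leq\frac CR \,.
$$
Since $R$ is arbitrary, this proves \eqref{eq:massconv}.

By \eqref{eq:average} we have $\E\,A[v_k]=A[T_k]\leq A_0+2\epsilon$. Since $A\geq 0$, the event $A[v_k]\leq A_0+3\epsilon$ has probability at least $\epsilon/(A_0+3\epsilon)$. By \eqref{eq:massconv}, for large $k$ it meets the event $|m[v_k]-m|\leq\epsilon$. Any outcome in the intersection gives \eqref{eq:approx}.

\emph{Step 4. General $G$.}
Clearly, a constant multiple of $G$ may be used in place of $G$, so Steps 1--3 apply to any bounded $G$ with compact support. Given a general $G$ and a small $\epsilon>0$, choose a bounded, compactly supported $0\leq G_0\leq G$ with $\int(G-G_0)\,\ud x\leq\epsilon$. We apply \eqref{eq:approx} with $G_0$ in place of $G$ and $F+\epsilon G$ in place of $F$. This gives a continuous radial $v$ with
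$$
A[v]+\epsilon\,m[v]\leq A_0+(m_0+3)\epsilon \,,\qquad m[v]\geq m_0-3\epsilon \,.
$$
In particular, $m[v]$ is finite. Let $\rho^n=m_0/m[v]$, so that $\rho\leq 1+O(\epsilon)$. The map $\tilde v=v(\cdot/\rho)$ satisfies $m[\tilde v]=m_0$ and
$$
A[\tilde v]\leq\max\{\rho^{n-\alpha},\rho^n\}\,A[v]\leq A_0+O(\epsilon) \,.
$$
The theorem follows with $\gamma(r)=\tilde v(re_1)$.
\end{proof}

\subsection{Proof of Proposition \ref{expansion}}

We use the notation of Section \ref{sec:flow} and put $k=|x-y|^\beta=D^{\beta/2}$.

\emph{Step 1. Pointwise bounds.}
We have $|\nabla D|^2=4r^2s^2(1-c^2)$ and $\Delta D=2(n-1)rsc$. Let
$$
\rho:=\frac{rs}{D} \,,\qquad \omega:=\rho\,(1-c^2) \,.
$$
Then $0\leq\omega\leq 1$, since $D\geq 2rs(1-c)$. From \eqref{eq:adjoint} we obtain
\begin{equation}\label{eq:b}
b_\beta:=\cL^*k=\frac{\beta+2\lambda}{\beta+2}\,\frac{\Delta|x-y|^{\beta+2}}{(rs)^2}=\frac{\beta+2\lambda}{rs}\left((n-1)c+\beta\omega\right)k \,.
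\end{equation}
Hence
\begin{equation}\label{eq:first}
|\cL^*k|\leq\frac{Ck}{rs}\leq C\left(1+r^{-1}\right)\left(1+s^{-1}\right),
\end{equation}
which is \eqref{eq:kernelbound}.

We also need a bound on $(\cL^*)^2k$. Let $h=rs\,\cL^*k$. With primes denoting derivatives in $c$, we have $k'=-\beta\rho k$, $\rho'=2\rho^2$ and $\omega'=2\rho(\omega-c)$. Therefore
$$
|h|\leq Ck\,,\qquad |h'|\leq C(1+\rho)k\,,\qquad |h''|\leq C\rho(1+\rho)k \,.
$$
Expanding \eqref{eq:adjoint}, we find
$$
(rs)^2\cL^*h=D\left((1-c^2)h''-(n-1)ch'\right)-2(1+\lambda)rs(1-c^2)h'+2\lambda(n-1)rsc\,h \,.
$$
Since $\omega\leq 1$, each term on the right is bounded by $C(D+rs)k$. Thus
\begin{equation}\label{eq:second}
\left|(\cL^*)^2k\right|\leq C\left(\frac1{r^2}+\frac1{s^2}\right)\frac{k}{rs} \,.
\end{equation}

\emph{Step 2. The expansion.}
Let $k_t=e^{t\cL^*}k$. By \eqref{eq:duality}, the quantity to be estimated is the integral over $r$ and $s$, with respect to $|\Sph|^2(rs)^{n-1}\,\ud r\,\ud s$, of
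$$
e(r,s):=\iint\left(k_t-k-t\cL^*k\right)\mu(r\theta)\mu(s\theta')\,\ud\theta\,\ud\theta' \,.
$$
Here $|\Sph|$ is the area of the sphere. Put $\eta=t^{1/4}$. We shall use that $\int(1+|x|^{-1})\mu\,\ud x\leq C(1+\|\mu\|_1)$, which holds because $\mu\leq 1$.

First let $r,s\geq\eta$. By \eqref{eq:first} and the maximum principle, $k_{t'}\leq e^{Ct'/(rs)}k\leq Ck$ for $t'\leq t$. By Taylor's formula, \eqref{eq:second} and the positivity of the semigroup,
$$
|k_t-k-t\cL^*k|\leq\int_0^t(t-t')\,e^{t'\cL^*}\left|(\cL^*)^2k\right|\ud t'\leq\frac{Ct^2}{\eta^2}\,\frac{k}{rs} \,.
$$
By \eqref{eq:first}, this region contributes at most $C(1+\|\mu\|_1)^2t^{3/2}$.

Next let $s<\eta$; the case $r<\eta$ is symmetric. By \eqref{eq:duality},
$$
e(r,s)=\int_0^t\iint(\cL^*k)\left(P_{t'}(\mu\otimes\mu)-\mu\otimes\mu\right)\ud\theta\,\ud\theta'\,\ud t' \,.
$$
Since $\mu\leq 1$, \eqref{eq:onepoint} gives $\iint P_{t'}(\mu\otimes\mu)\,\ud\theta\,\ud\theta'\leq\int\mu(r\theta)\,\ud\theta$. Hence, by \eqref{eq:first},
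$$
|e(r,s)|\leq Ct\left(1+r^{-1}\right)s^{-1}\int_\Sph\mu(r\theta)\,\ud\theta \,.
$$
This region contributes at most $C(1+\|\mu\|_1)\,t\,\eta^{n-1}$, and $t\eta^{n-1}\leq t^{3/2}$ because $n\geq 3$. This proves the first part of the proposition.

\emph{Step 3. The signs.}
Let $\nu=|x|^{-2}\mu$. Since $n\geq 3$, we have $(1+|x|)\nu\in L^1$, and \eqref{eq:center} says that $\int x\,\nu\,\ud x=0$. By \eqref{eq:b},
$$
B_0(\mu)=2\lambda(n-1)\left|\int x\,\nu(x)\,\ud x\right|^2=0 \,.
$$

To treat $B_1$, we regard $R_{ij}x=x_ie_j-x_je_i$ as a vector field on $\R^n$ and put $\psi(z)=|z|^3$. Since $\psi(x-y)$ does not change when $x$ and $y$ are rotated simultaneously,
$$
\Delta|x-y|^3=\sum_{i<j}(R_{ij}x)\cdot(\mathrm{Hess}\,\psi)(x-y)\,(R_{ij}y) \,.
$$
By homogeneity and rotation invariance there is a $c_n>0$ such that
$$
\psi(z)=c_n\int_{\R^n}\left(\cos(\xi\cdot z)-1+\tfrac12(\xi\cdot z)^2\right)\frac{\ud\xi}{|\xi|^{n+3}} \,.
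$$
Differentiating twice, we obtain
$$
\Delta|x-y|^3=c_n\sum_{i<j}\int_{\R^n}(\xi\cdot R_{ij}x)(\xi\cdot R_{ij}y)\left(1-\cos(\xi\cdot(x-y))\right)\frac{\ud\xi}{|\xi|^{n+3}} \,.
$$
The integral of the absolute value of the integrand is at most $C|x||y||x-y|$, which is integrable against $\nu\otimes\nu$. We may therefore use Fubini's theorem. The term coming from the constant $1$ vanishes by \eqref{eq:center}. With $\hat\nu(\xi)=\int e^{-i\xi\cdot x}\nu(x)\,\ud x$, which is a $C^1$ function, \eqref{eq:b} gives
$$
B_1(\mu)=-\frac{(1+2\lambda)\,c_n}{3}\sum_{i<j}\int_{\R^n}\left|\xi_i\partial_j\hat\nu-\xi_j\partial_i\hat\nu\right|^2\frac{\ud\xi}{|\xi|^{n+3}} \,.
$$
This is non-positive. If it vanishes, then $\hat\nu$ is constant on spheres, so $\nu$ and $\mu$ are radial. \qed


\section{Failure in dimensions two and three}

We now prove Theorem \ref{counter}. If a curve as in Theorem \ref{curve} exists, then the mean distance between $\Theta(r)$ and $\Theta(s)$ satisfies the triangle inequality. We first show that this fails in low dimensions, and then build a variational problem that detects the failure.

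Let $\ell$ be the chordal distance on $\Sph$ if $n=2$ and the geodesic distance if $n=3$. For $r\neq s$ put
$$
d(r,s):=\iint\ell(\theta,\theta')\,\pi(r\theta,s\theta')\,\ud\theta\,\ud\theta' \,.
$$

\begin{lemma}\label{triangle}
Under the assumptions of Theorem \ref{counter} there are $r_1<r_2<r_3$ with
$$
d(r_1,r_3)>d(r_1,r_2)+d(r_2,r_3) \,.
$$
\end{lemma}

\begin{proof}
We use the variables in \eqref{eq:polar}. If $s=e^tr$ with $t>0$, then $\delta=\sinh(t/2)$. Moreover, $\ell=2h(z)$, where $h(z)=z$ if $n=2$ and $h(z)=\arcsin z$ if $n=3$. We write
$$
h(z)(1-z^2)^{\frac{n-3}2}=z+g(z) \,,
$$
so that $g\geq 0$ and $g(z)=O(z^3)$ as $z\to 0$. Then $d(r,s)=2N_1/N_0$ with
$$
N_1=\int_0^1\frac{(z+g(z))\,z^{n-2}}{(\delta^2+z^2)^{(n+\alpha)/2}}\,\ud z \,,\qquad
N_0=\int_0^1\frac{(1-z^2)^{\frac{n-3}2}z^{n-2}}{(\delta^2+z^2)^{(n+\alpha)/2}}\,\ud z \,.
$$
Since $1<\alpha<2$, there are constants $c_0,c_1>0$ such that, as $\delta\to 0$,
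$$
N_0=c_0\delta^{-1-\alpha}\left(1+O(\delta^2)\right),\qquad N_1=c_1\delta^{-\alpha}+\kappa+o(1) \,,
$$
where
$$
\kappa=\int_0^1\frac{g(z)}{z^{2+\alpha}}\,\ud z-\frac1\alpha \,.
$$
Therefore
$$
d(r,e^tr)=\frac{c_1}{c_0}\,t\left(1+\frac{\kappa}{c_1}\left(\frac t2\right)^\alpha+o(t^\alpha)\right).
$$
If $\kappa>0$, the lemma follows with $r_j=e^{jt}$ and $t$ small.

For $n=2$ we have
$$
\int_0^1\frac{g(z)}{z^3}\,\ud z=\left[\frac{1-\sqrt{1-z^2}}{z}\right]_0^1=1 \,,
$$
and so $\kappa>1-1/\alpha>0$. For $n=3$ we have $g(z)>z^3/6$, and so $\kappa>\frac1{6(2-\alpha)}-\frac1\alpha$. This is non-negative for $\alpha\geq 12/7$.
\end{proof}

To exploit the lemma we need to force $|v(x)|$ to be close to $|x|$. For this we use the Sobolev inequality on $\R^n$. Let $I=I_{n,\alpha/2,\R^n}$, $q=2n/(n-\alpha)$ and
$$
U(x)=(1+|x|^2)^{-\frac{n-\alpha}2} \,,\qquad U_\varkappa(x)=\varkappa^{\frac{n-\alpha}2}U(\varkappa x) \,.
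$$
We use the following consequence of the theorems of Lieb \cite{Lieb} and Lions \cite{Lions}. If $f\geq 0$ and $\|f\|_q=\|U\|_q$, then $I[f]\geq I[U]$. If $f_j$ are such functions with $I[f_j]\to I[U]$, then after suitable translations and $L^q$-preserving dilations they converge to $U$, both in $L^q$ and with respect to $I$. If the $f_j$ are radial, then the translations can be omitted, as one sees by comparing $f_j(x)$ with $f_j(-x)$.

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{Step 1. The problem.}
Let $Y=\R^n$ and $u=\id$. We write $\hat a=a/|a|$ for $a\neq 0$ and $\hat 0=e_1$. Choose continuous functions $\psi_i\geq 0$ with disjoint supports close to the radii $r_i$ of Lemma \ref{triangle}, normalized by $\int_{\R^n}\psi_i(|x|)\,\ud x=1$. Put
$$
w(r,s)=\frac{\psi_1(r)\psi_2(s)+\psi_2(r)\psi_3(s)-\psi_1(r)\psi_3(s)}{\overline K(r,s)}
$$
and
$$
W_0(a,b)=w(|a|,|b|)\,\ell(\hat a,\hat b) \,,\qquad W_1(a,b)=(U(a)-U(b))^2 \,.
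$$
The function $w$ is continuous and compactly supported in $\{r\neq s\}$. Therefore
\begin{equation}\label{eq:domination}
|w(|a|,|b|)|+|W_0(a,b)|\leq CW_1(a,b) \,.
\end{equation}
If the supports are small enough, Lemma \ref{triangle} implies that
$$
E_{W_0}[\id]=:-e_0<0 \,.
$$
For $0<\eta\leq 1$ and integers $j\geq C$ we take
$$
W=jW_1+\eta W_0\geq 0 \,,\qquad F=U^q(1-U) \,,\qquad G=U^q \,,\qquad \epsilon=1/j \,.
$$
Assume, for a contradiction, that for all these choices there is a radial $v_j$ satisfying \eqref{eq:main}.

\emph{Step 2. Fixing the radial variable.}
Keep $\eta$ fixed and let $f_j=U\circ v_j$. Then $0<f_j\leq 1$, $\|f_j\|_q=\|U\|_q$ and
\begin{equation}\label{eq:compare}
j\left(I[f_j]-I[U]\right)+\eta\left(E_{W_0}[v_j]+e_0\right)+\int\left(U^{q+1}-f_j^{q+1}\right)\ud x\leq\frac1j \,.
\end{equation}
By \eqref{eq:domination}, $|E_{W_0}[v_j]|\leq CI[f_j]$, and therefore $I[f_j]\to I[U]$. Hence there are $\varkappa_j>0$ such that $f_j-U_{\varkappa_j}\to 0$ in $L^q$ and with respect to $I$. Since $f_j\leq 1$, we have $\limsup\varkappa_j\leq 1$. In particular, the $U_{\varkappa_j}$ are uniformly bounded, and
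$$
\int f_j^{q+1}\,\ud x=\varkappa_j^{\frac{n-\alpha}2}\int U^{q+1}\,\ud x+o(1) \,.
$$
Dropping the first term in \eqref{eq:compare}, which is non-negative, we conclude that
$$
\limsup_{j\to\infty}E_{W_0}[v_j]\leq-e_0 \,,\qquad \liminf_{j\to\infty}\varkappa_j^{\frac{n-\alpha}2}\geq 1-C'\eta \,,
$$
with $C'$ independent of $\eta$. We now let $\eta\to 0$ and pass to a diagonal sequence. This yields radial functions, again denoted by $v_j$, such that $I[U\circ v_j-U]\to 0$, $|v_j(x)|\to|x|$ almost everywhere, and
\begin{equation}\label{eq:negative}
\limsup_{j\to\infty}E_{W_0}[v_j]\leq-e_0<0 \,.
\end{equation}

\emph{Step 3. The contradiction.}
The functions $W_1(v_j(x),v_j(y))|x-y|^{-n-\alpha}$ converge in $L^1(\R^{2n})$. By \eqref{eq:domination} and the generalized dominated convergence theorem,
$$
\iint\frac{\left|w(|v_j(x)|,|v_j(y)|)-w(|x|,|y|)\right|}{|x-y|^{n+\alpha}}\,\ud x\,\ud y\to 0 \,.
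$$
Let $\ell_j(x,y)=\ell(\hat v_j(x),\hat v_j(y))$. This function is bounded and depends only on $|x|$ and $|y|$. Therefore
\begin{align*}
E_{W_0}[v_j]+o(1) & =\iint w(|x|,|y|)\,\overline K(|x|,|y|)\,\ell_j(x,y)\,\ud x\,\ud y \\
& =\iiint\left(\ell_j(x_1,x_2)+\ell_j(x_2,x_3)-\ell_j(x_1,x_3)\right)\prod_{i=1}^3\psi_i(|x_i|)\,\ud x_i \,.
\end{align*}
The right side is non-negative by the triangle inequality for $\ell$. This contradicts \eqref{eq:negative}.
\end{proof}


\section{Applications}

\begin{proof}[Proof of Corollary \ref{examples}]
Cases (a) and (b) are special cases of Theorem \ref{main}. In case (c) let $b=p/\ell\in(0,1)$. For $t\geq 0$ we have
\begin{equation}\label{eq:young}
t^b=\inf_{\zeta>0}\left(b\,\zeta t+(1-b)\,\zeta^{-\frac b{1-b}}\right).
\end{equation}
Given $u$ with $\mathcal E[u]<\infty$, let $t(x)$ be the inner integral in (c), and let $e(x)>0$ be a function with $\int e^b\,\ud x\leq\epsilon$. Put $\zeta(x)=(t(x)+e(x))^{b-1}$, and $\zeta(x)=1$ on the null set where $t(x)=\infty$. For this choice the bracket in \eqref{eq:young} is at most $t(x)^b+e(x)^b$ almost everywhere.

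We apply Theorem \ref{main} to the pair $(u,\zeta)$, with $Y=\R^N\times(0,\infty)$ and $\alpha=\sigma\ell$. As interaction we take $W((a,\zeta),(a',\zeta'))=b\,\zeta\,\|a-a'\|^\ell$, and we add $(1-b)\zeta^{-b/(1-b)}$ to $F$. By \eqref{eq:young}, the first component $v$ of the resulting radial pair satisfies $\mathcal E[v]+\int F(v)\leq\mathcal E[u]+\int F(u)+2\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{domains}]
Here $\alpha=2\sigma<n-2$. Let $2\leq q\leq 2n/(n-2\sigma)$ and put
$$
a:=\frac2q-\frac{n-2\sigma}{n}\geq 0 \,,\qquad C_q:=|B|^aS^{(q)}_{n,\sigma}(B) \,.
$$
By scaling, $C_q$ does not depend on the ball $B$. We abbreviate $I_\Omega=I_{n,\sigma,\Omega}$. We shall show that
\begin{equation}\label{eq:fk}
|\{u>0\}|^a\,I_{\{u>0\}}[u]\geq C_q\|u\|_q^2
\end{equation}
whenever $u=|\varphi|$ with $0\not\equiv\varphi\in C^1_c(\R^n)$. This implies both assertions, since $I_{\{u>0\}}[u]\leq I_\Omega[\varphi]$ if $\varphi\in C^1_c(\Omega)$, and since $a=0$ for the critical exponent.

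\emph{Step 1. Radial functions.}
Let $v\geq 0$ be continuous and radial, and assume that $\{v>0\}$ has finite measure and that $I_{\{v>0\}}[v]<\infty$. We prove \eqref{eq:fk} for $v$. Each component $\mathcal D$ of $\{v>0\}$ is a ball or a shell $\{r_1<|x|<r_2\}$ with $r_2<\infty$, and $v$ vanishes on its boundary.

If $\mathcal D$ is a ball, then for $\epsilon>0$ the function $(v-\epsilon)_+\chi_{\mathcal D}$ has compact support in $\mathcal D$ and can be approximated in $H^\sigma(\R^n)$ by mollification. Its energy is at most $I_{\mathcal D}[v]$. Letting $\epsilon\to 0$, we obtain
\begin{equation}\label{eq:component}
|\mathcal D|^aI_{\mathcal D}[v]\geq C_q\|v\|_{L^q(\mathcal D)}^2 \,.
\end{equation}
If $\mathcal D$ is a shell, we consider the function $x\mapsto v((|x|^n+r_1^n)^{1/n}e_1)$ on the ball of volume $|\mathcal D|$. It has the same $L^q$ norm and, by Lemma \ref{shift}, no larger energy. Thus \eqref{eq:component} holds for shells as well. Summing over the components and using $a\geq 0$ and $q\geq 2$, we obtain \eqref{eq:fk} for $v$.

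\emph{Step 2. General functions.}
Let $E=I_{\{u>0\}}[u]>0$ and $V=|\{u>0\}|$. We apply Theorem \ref{main} with $Y=[0,\infty)$, with $W$ from \eqref{eq:regional}, with $G(t)=t^q$ and with $F=\kappa\chi_{(0,\infty)}$, where $\kappa>0$. We obtain a continuous radial $v$ with $\|v\|_q=\|u\|_q$ whose energy $E'$ and volume $V'$ satisfy
$$
E'+\kappa V'\leq E+\kappa V+\epsilon \,.
$$
By Step 1, $(V')^aE'\geq C_q\|u\|_q^2$. If $a=0$, we let $\kappa$ and $\epsilon$ tend to zero. If $a>0$, we choose $\kappa=aE/V$. Then the arithmetic-geometric mean inequality gives
$$
\left(\frac{(V')^aE'}{V^aE}\right)^{\frac1{1+a}}\leq\frac{E'/E+aV'/V}{1+a}\leq 1+\frac{\epsilon}{E} \,,
$$
and we let $\epsilon\to 0$. In both cases we arrive at \eqref{eq:fk}.
\end{proof}


\appendix

\section{A monotonicity property of the kernel $\overline K$}

The following lemma was used to compare a shell with a ball.

\begin{lemma}\label{shift}
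Let $n\geq 2$, $\alpha>0$ and $0<V<V'$. Then $\overline K\left((V+t)^{1/n},(V'+t)^{1/n}\right)$ is non-decreasing in $t\geq 0$.
\end{lemma}

\begin{proof}
Put $a=(n+\alpha)/2$, $b=1+\alpha/2$ and $c=n/2$. For $r<s$ and $z=r^2/s^2$, the classical formula for spherical means of powers reads
$$
\overline K(r,s)=s^{-2a}H(z) \,,\qquad H(z)={}_2F_1(a,b;c;z)=\sum_{k\geq 0}H_kz^k \,.
$$
The coefficients are positive and satisfy
$$
\frac{(k+1)H_{k+1}}{H_k}=\frac{(a+k)(b+k)}{c+k}\geq k+\frac ac \,,
$$
because $b\geq 1$ and $a+b-c=1+\alpha\geq a/c$. Hence $(1-z)H'\geq(a/c)H$. With $r^n=V+t$ and $s^n=V'+t$ we find
$$
\frac{ns^n}{2}\,\frac{\ud}{\ud t}\log\overline K(r,s)=\frac{zH'(z)}{H(z)}\left(z^{-c}-1\right)-a\geq a\left(\frac{z^{-c}-1}{c\,(z^{-1}-1)}-1\right).
$$
Since $c\geq 1$, the right side is non-negative by Bernoulli's inequality.
\end{proof}


\end{document}
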